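\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\tnu}{\widetilde\nu}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Spec}{Spec}
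\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Cycle complexes of all weights and coherent duality]{Bloch's cycle complexes of all weights and coherent duality on $F$-finite schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p$ with $[k:k^p]=p^e<\infty$, and let $X$ be separated and of finite type over $k$. We prove that, for every $r$, Bloch's complex of $r$-cycles mod $p^n$ is quasi-isomorphic in the Zariski topology to the Cartier invariant subcomplex of the Grothendieck dual of $W_n\Omega^{r+e}_X$. This extends a theorem of Ren for $r=e=0$. It comes from an isomorphism of complexes valid on every noetherian $F$-finite scheme. We show that, on singular varieties in general, the invariants can be replaced by a mapping cone only in weight zero. As an application, the $p^n$-torsion of $\CH_{d-2}$ is finite for every $d$-dimensional variety over a finite field.
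\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a field $k$ of characteristic $p>0$ with $[k:k^p]=p^e<\infty$, and a separated morphism $\pi:X\to\Spec k$ of finite type. This article describes Bloch's complex of $r$-dimensional cycles on $X$, modulo $p^n$, through coherent duality. There is no condition on $r$ or on the singularities of $X$, and the description holds in the Zariski topology.

We write $\Z^c_X(r)$ for Bloch's complex \cite{Bl}, with the sheaf $z_r(-,i)$ in degree $-i-2r$. For perfect $k$, Ren \cite{Re} considers the residual complex $K_{n,X}$ representing $(W_n\pi)^!W_nk$, with its Cartier operator $C$, and constructs a distinguished triangle
\begin{equation}\label{ren}
\Z^c_X(0)/p^n\to K_{n,X}\xrightarrow{C-1}K_{n,X}\xrightarrow{+1}.
\end{equation}
It holds in the \'etale topology, and in the Zariski topology when $k=\bar k$.

Let us recall the surrounding work. The cone of $C-1$ goes back to Kato \cite{Ka3}. The corresponding Gersten complex was studied by Moser \cite{Mo} and Jannsen--Saito--Sato \cite{JSS}. Zhong \cite{Zh} compared Gersten complexes with Bloch's complexes for all $r$, using Geisser--Levine \cite{GL}. On regular schemes, the relation between logarithmic forms of any degree and local cohomology is the purity theorem of Gros--Suwa and Shiho \cite{GS,Sh}. Recently Baudin and R\"ulling \cite{BR} proved a Riemann--Hilbert correspondence for the fixed points of Cartier crystals on noetherian $F$-finite schemes. The logarithmic forms in that correspondence have top degree, which is weight zero below. Bhatt, Blickle, Schwede and Tucker \cite{BBST} constructed a canonical dualizing complex on any such scheme.

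To reach all weights on singular schemes we make two changes in \eqref{ren}. First, we replace $K_{n,X}$ by
\[
K_{n,X}(w):=\cHom_{W_n\cO_X}(W_n\Omega^w_X,K_{n,X}).
\]
Complexes of this kind were used by El Zein \cite{EZ} for the fundamental class of a cycle, and by Ekedahl \cite{Ek} and Chatzistamatiou--R\"ulling \cite{CR} in de Rham--Witt duality. Second, in place of a cone we take the subcomplex
\[
K_{n,X}(w)^{C-1}:=\{u\mid C\circ u\circ F=u\circ R\ \text{ on }W_{n+1}\Omega^w_X\}.
\]
Define $\delta(x)$ by $[k(x):k(x)^p]=p^{\delta(x)}$. Let $\tnu_{n,X}(w)$ be the Gersten complex whose term of degree $-q$ is the sum of the groups $K^M_{q-w}(k(x))/p^n$ with $\delta(x)=q$. We call $w$ the \emph{weight}.

\begin{ithm}[Theorems \ref{canonical}, \ref{main}, \ref{main2} and Proposition \ref{funct}]\label{A}
For every noetherian $F$-finite $\F_p$-scheme $X$ and every $n\ge1$, there is a canonical residual complex $K_{n,X}$ on $W_nX$, with a Cartier operator $C$, such that the following hold.
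\begin{enumerate}
\item For every $w\in\Z$ there is an isomorphism of complexes of Zariski sheaves
\[
\zeta(w):\tnu_{n,X}(w)\xrightarrow{\ \cong\ }K_{n,X}(w)^{C-1},
\]
compatible with \'etale pullback and proper pushforward.
\item Let $X$ be separated and of finite type over a field $k$ with $[k:k^p]=p^e$. Then $K_{n,X}$ represents $(W_n\pi)^!W_n\Omega^e_k[e]$. For every $r\in\Z$ there is a chain map
\[
\Z^c_X(r)/p^n\to K_{n,X}(r+e)^{C-1}[r-e]
\]
which is a quasi-isomorphism in both the Zariski and the \'etale topology.
\end{enumerate}
\end{ithm}

Over an imperfect field, zero cycles already have positive weight. The $F$-finiteness assumption is what makes $W_nX$ noetherian and its Frobenius finite, so that residual complexes and the Frobenius trace are available. We characterize $K_{n,X}$ by its cycle map, and do not use the construction of \cite{BBST}.

It is natural to ask for a triangle like \eqref{ren} in every weight, since there is one on the \'etale site of a smooth variety. On singular varieties this fails in every positive weight, even if the de Rham--Witt sheaves are replaced by other coherent sheaves.

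\begin{ithm}[Section \ref{scone}]\label{B}
Let $n\ge1$.
\begin{enumerate}
\item On every noetherian $F$-finite $\F_p$-scheme $X$, the sequence of complexes
\[
0\to\tnu_{n,X}(0)\to K_{n,X}\xrightarrow{C-1}K_{n,X}\to0
\]
is exact in the \'etale topology. It is exact in the Zariski topology if $X$ is of finite type over a strictly henselian noetherian $F$-finite local ring.
\item Let $k=\bar k$ and $r\ge1$. There is a normal affine $k$-variety $X$ of dimension $r+2$ for which $D(X_\et,\Z)$ contains no distinguished triangle
\[
\Z^c_X(r)/p^n[-r]\to R\cHom(M,K_{m,X})\to R\cHom(M',K_{m,X})\xrightarrow{+1}
\]
with $m\ge1$ and $M,M'\in D^{\le0}_{\rm coh}(W_mX)$.
\end{enumerate}
\end{ithm}

Theorems \ref{A} and \ref{B}(1) contain \eqref{ren}. Theorem \ref{B}(2) makes no claim about complexes $M,M'$ with cohomology in positive degrees. In weight $w$ there is still a natural shifted cone $K_{n,X,\log}(w)$ of $C-1$ (see \S\ref{sinv}), and it controls the last two higher Chow groups.

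\begin{icor}[Section \ref{schow}]\label{C}
Let $X$ be as in Theorem \ref{A}(2). Put $d=\dim X$ and $w=r+e$.
\begin{enumerate}
\item (Cartier invariance) For all $r$ and $i$,
\[
\CH_r(X,i;\Z/p^n)=H^{-i-w}\big(\Gamma(X,K_{n,X}(w)^{C-1})\big).
\]
\item (Comparison with the cone) The map $\CH_r(X,i;\Z/p^n)\to H^{-i-w}(X,K_{n,X,\log}(w))$ is bijective for $i\ge d-r$ and injective for $i=d-r-1$.
\item (Finiteness) If $k$ is finite, then $\CH_r(X,i;\Z/p^n)$ is finite for $i\ge d-r-1$. In particular, $\CH_{d-2}(X)[p^n]$ is finite.
\end{enumerate}
\end{icor}

For smooth projective $X$ the last assertion is due to Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite{CTSS}. Here $X$ may be singular or open, and no resolution of singularities is needed.

Part 1 introduces the complexes. Its main observation, Lemma \ref{residue}, is that a Cartier invariant homomorphism supported at a point factors through the residue field. Part 2 constructs $K_{n,X}$ together with $\zeta(0)$, and obtains the other weights by evaluation on symbols. Part 3 proves Theorem \ref{B} and Corollary \ref{C}. The appendix contains the semilinear algebra needed for Theorem \ref{B}(1).

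\smallskip
\emph{Conventions.} Unless it is a Witt scheme $W_nX$, a scheme is a noetherian $F$-finite $\F_p$-scheme. Such a scheme is excellent and finite-dimensional, and $\delta(x)=\delta(y)+1$ when $y$ is an immediate specialization of $x$ \cite{Ku}. For $f$ of finite type, $\delta(x)-\delta(f(x))$ is the transcendence degree of $k(x)/k(f(x))$.

The scheme $W_nX$ is noetherian. The absolute Frobenius $\Fr$ induces a finite endomorphism $\phi$ of $W_nX$, acting on functions by $\sigma$. The functor $W_n$ preserves finite type, proper and \'etale morphisms. Both $\phi$ and the absolute de Rham--Witt sheaves $W_n\Omega^w_X$ commute with \'etale base change \cite[Prop.~1.7 and Appendix]{LZ}. These sheaves are coherent, since $d$ kills $\sigma^n(W_n\cO_X)$. Milnor $K$-groups and forms of negative degree are zero. We write $\iota_{x*}M$ for the skyscraper sheaf at $x$ with value $M$.

\part{The complexes}

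\section{The Kato--Moser complex $\tnu_{n,X}(w)$ and Bloch's complex $\Z^c_X(r)$}

\subsection{Preliminaries: Milnor $K$-theory}
We use two theorems about a field $L$ of characteristic $p$.
\begin{itemize}
\item[(K1)] The group $K^M_j(L)$ has no $p$-torsion \cite{Iz}. Hence an element not divisible by $p$ has order $p^n$ in $K^M_j(L)/p^n$.
\item[(K2)] The map $\dlog:K^M_j(L)/p^n\to W_n\Omega^j_L$ is injective. Its image consists of the $\alpha$ such that $\alpha-F\tilde\alpha\in dV^{n-1}\Omega_L^{j-1}$ for a lift $\tilde\alpha\in W_{n+1}\Omega^j_L$ (\cite[2.8]{BK}, \cite[Lemme 2]{CTSS}).
\end{itemize}

\begin{lemma}\label{milnor}
Suppose $[L:L^p]=p^q$.
\begin{enumerate}
\item Let $0\le w\le q$. If $\epsilon\in K^M_{q-w}(L)/p^n$ satisfies $\epsilon\cdot K^M_w(L)=0$, then $\epsilon=0$.
\item If $L'/L$ is finite and purely inseparable, the image of $\Nm:K^M_q(L')\to K^M_q(L)/p^n$ contains an element of order $p^n$.
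\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero $\epsilon$ is represented by $p^i\epsilon'$ with $i<n$ and $\epsilon'$ not divisible by $p$. By (K2), $\dlog\epsilon'\ne0$ in $\Omega^{q-w}_L$. Logarithmic forms span $\Omega^w_L$, and $\dim_L\Omega^1_L=q$. So some symbol $s$ has $\dlog(\epsilon's)\ne0$ in $\Omega_L^q$. Then $\epsilon s\neq0$ by (K1).

(2) Choose $m$ with $L'':=L'^{p^m}\subset L$, and a $p$-basis $t_1,\dots,t_q$ of $L'$. Adjoin the $t_i$ to $L''$ one at a time. The projection formula gives
\[
\Nm_{L'/L''}\{t_1,\dots,t_q\}=\{t_1^{p^m},\dots,t_q^{p^m}\}.
\]
The entries on the right form a $p$-basis of $L''$, so this symbol has nonzero image in $\Omega^q_{L''}$. By transitivity of norms, $\Nm_{L'/L}\{t_1,\dots,t_q\}$ is not divisible by $p$. Apply (K1).
\end{proof}

\subsection{Definition of $\tnu_{n,X}(w)$}
Put
\[
\tnu_{n,X}(w)^{-q}=\bigoplus_{\delta(x)=q}\iota_{x*}K^M_{q-w}(k(x))/p^n .
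\]
For an immediate specialization $y$ of $x$, the differential has the component $\partial^x_y=\sum_{y'}\Nm_{y'/y}\circ\partial_{y'}$. Here $y'$ runs through the points above $y$ in the normalization of $\overline{\{x\}}$, and $\partial_{y'}\{t,u_1,\dots,u_j\}=\{\bar u_1,\dots,\bar u_j\}$ for a uniformizer $t$ and units $u_i$. This is a complex because $X$ is excellent \cite{Ka2}.

By (K2) it vanishes for $w<0$, and $U\mapsto\Gamma(U,\tnu_{n,U}(w))$ is a complex of sheaves on $X_\et$. For a unit $u$ on $X$, right multiplication by $\{u\}$ is a chain map $\tnu_{n,X}(w+1)\to\tnu_{n,X}(w)$.

\begin{proposition}[Kerz]\label{gersten}
Let $P$ be connected and regular, with $\delta=N$ at its generic point. Then $\cH^i(\tnu_{n,P}(w))=0$ for $i\ne-N$.
\end{proposition}

\begin{proof}
With integral coefficients this is the Gersten conjecture for the Milnor $K$-theory of equicharacteristic regular local rings \cite[Prop.~10(8)]{Ke}. It persists modulo $p^n$ by (K1).
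\end{proof}

\subsection{Zhong's map}
Let $X$ be separated and of finite type over $k$, where $[k:k^p]=p^e$. Then $\delta(x)=\dim\overline{\{x\}}+e$. The group $z_r(X,i)$ is freely generated by the integral closed subschemes $Z\subset X\times\Delta^i$ of dimension $r+i$ that meet the faces properly. Let $x\in X$ be the image of the generic point of $Z$. If $k(Z)/k(x)$ is finite, put
\[
\psi(Z)=\Nm_{k(Z)/k(x)}\{-T_0/T_i,\dots,-T_{i-1}/T_i\},
\]
where the $T_j$ are the coordinates of $\Delta^i$. Otherwise put $\psi(Z)=0$.

\begin{proposition}[Zhong]\label{zhong}
The map $\psi:\Z^c_X(r)/p^n\to\tnu_{n,X}(r+e)[r-e]$ is a chain map. It is a quasi-isomorphism on sections over every separated \'etale $X$-scheme.
\end{proposition}

\begin{proof}
For separated schemes essentially of finite type over a perfect field, this is \cite[2.15, 2.16]{Zh}, whose proof is carried out on global sections. Dimensions there are transcendence degrees over the perfect field. Taking that field to be $\F_p$ and shifting $r$, we obtain the case of a finitely generated $k$.

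In general the scheme descends to a finitely generated subfield of $k$. Both complexes of sections are the filtered colimits, under flat pullback, of the complexes over the larger finitely generated subfields. The map $\psi$ commutes with these pullbacks by the base change formula for norms \cite[R1c]{Ro}.
\end{proof}

\section{The complexes $K(w)$}

\subsection{Preliminaries: residual complexes and Ekedahl duality}
We use the theory of \cite[V, VI]{Ha} and \cite[Ch.~3]{Co}. For a fixed codimension function, the Cousin functor is an equivalence from dualizing complexes to residual complexes. Two residual complexes with the same codimension function are locally isomorphic. Every linear chain endomorphism of a residual complex is multiplication by a unique function. For a finite morphism $f$, we write $f^\flat$ for the right adjoint of $f_*$.

The next statement is Ekedahl's in the smooth case. The passage to regular schemes follows Kato \cite{Ka1,Ka3}.

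\begin{proposition}\label{ekedahl}
Let $P$ be connected and regular, with $\delta=N$ at its generic point.
\begin{enumerate}
\item The sheaf $W_n\Omega^N_P$ is a dualizing complex on $W_nP$. Multiplication gives isomorphisms $W_n\Omega_P^{N-w}\cong\cHom(W_n\Omega^w_P,W_n\Omega^N_P)$.
\item The map $F:W_{n+1}\Omega^N_P\to W_n\Omega^N_P$ is surjective. There is a unique linear map $C:\phi_*W_n\Omega^N_P\to W_n\Omega^N_P$ with $CF=R$, and its adjoint $W_n\Omega^N_P\to\phi^\flat W_n\Omega^N_P$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
For $P=\A^N_{\F_p}$, (1) is \cite[I.4.1, II.2.2]{Ek}. For (2) see \cite[\S1.3.1]{Re}, where $C$ is identified with the trace of $\phi$.

In general the question is local, so we may assume that $P=\Spec A$ and that $A$ has a $p$-basis \cite{Ty}. This gives a map $A_0=\F_p[T_1,\dots,T_N]\to A$ with $\Fr^i_*A_0\otimes_{A_0}A=\Fr^i_*A$ for all $i$. It is formally \'etale, hence flat. Its fibres are Gorenstein because both rings are regular.

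The formula $V^i[a]\cdot[b]=V^i[ab^{p^i}]$ shows that $V^iW_{n-i}A_0$ generates the ideal $V^iW_{n-i}A$, and that $V^{n-1}A_0\otimes_{W_nA_0}W_nA=V^{n-1}A$. By induction on $n$ and the local criterion, $W_nA$ is flat over $W_nA_0$. The square formed by $W_nA_0\to W_nA$ and $\sigma$ is cocartesian, since by flatness this can be checked modulo the nilpotent ideal $VW_{n-1}A_0$.

The kernel of $R:W_{m+1}\Omega^j\to W_m\Omega^j$ is an extension of $\Fr^m_*\Omega^{j-1}/Z_m\Omega^{j-1}$ by $\Fr^m_*\Omega^j/B_m\Omega^j$ \cite[I.3.9]{Il}. This also holds for $A$, by Popescu's theorem. These two modules commute with the base change $A_0\to A$, because $\Fr_*\Omega^\bullet$ and the Cartier isomorphism do. By induction,
\[
W_nA\otimes_{W_nA_0}W_n\Omega^j_{A_0}=W_n\Omega^j_A .
\]
A dualizing complex stays dualizing under a flat map with Gorenstein fibres. The other assertions follow by flat base change.
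\end{proof}

\subsection{Cartier residual complexes}

\begin{definition}
A \emph{Cartier residual complex} on $X$ is a residual complex $K$ on $W_nX$ with codimension function $-\delta$, together with a linear chain map $C:\phi_*K\to K$ whose adjoint $K\to\phi^\flat K$ is an isomorphism.
\end{definition}

Thus $C(\sigma(a)m)=aC(m)$. We have $K^{-q}=\bigoplus_{\delta(x)=q}\iota_{x*}J_x$, where $J_x$ is an injective hull of $k(x)$ over $W_n\cO_{X,x}$. The submodule
\[
S_x=\{m\in J_x\mid W_n(\fm_x)\,m=0\}
\]
is an injective hull of $k(x)$ over the artinian ring $W_nk(x)$. Both $J_x$ and $S_x$ are stable under $C$.

Cartier residual complexes are preserved by \'etale pullback, and by $i^\flat$ for a closed immersion $i$. On a scheme $P$ as in Proposition \ref{ekedahl}, the Cousin complex of $W_n\Omega^N_P$, placed so as to start in degree $-N$, is a Cartier residual complex. Indeed, $K$ and $\phi^\flat K$ are then locally isomorphic, so both have cohomology only in degree $-N$, and Proposition \ref{ekedahl}(2) applies.

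\begin{lemma}\label{torsor}
The isomorphisms between two Cartier residual complexes $(K,C)$ and $(K',C')$ form a $(\Z/p^n)^\times$-torsor on $X_\et$.
\end{lemma}

\begin{proof}
Locally choose an isomorphism of complexes $f:K\to K'$. Comparing adjoints, we find $f^{-1}C'f=C\circ a$ for a unit $a$ of $W_n\cO_X$. For a unit $b$, the isomorphism $f\circ b$ respects the Cartier operators exactly when $\sigma(b)/b=a$. The map $b\mapsto\sigma(b)/b$ is the Lang isogeny of the smooth connected $\F_p$-group $W_n^\times$. It is an \'etale torsor under $W_n(\F_p)^\times$.
\end{proof}

\subsection{Cartier invariants in weight $w$}\label{sinv}
Let $(K,C)$ be a Cartier residual complex. Put $K(w)=\cHom(W_n\Omega^w_X,K)$, with the differential induced by that of $K$. Since $W_n\Omega^w_X$ is coherent,
\begin{equation}\label{terms}
K(w)^{-q}=\bigoplus_{\delta(x)=q}\iota_{x*}\Hom(W_n\Omega^w_{X,x},J_x).
\end{equation}
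Let $ZK(w)\subset K(w)$ be the subcomplex of those $u$ for which $CuF$ vanishes on the kernel of $R:W_{n+1}\Omega^w_X\to W_n\Omega^w_X$. For such a $u$ define $C(u)\in K(w)$ by $C(u)\circ R=CuF$. Put
\[
K(w)^{C-1}=\Ker\big(ZK(w)\xrightarrow{C-1}K(w)\big),\qquad
K_{\log}(w)=\Cone\big(ZK(w)\xrightarrow{C-1}K(w)\big)[-1].
\]
We call $u$ \emph{invariant} if $CuF=uR$, that is, if it lies in $K(w)^{C-1}$. For $w=0$ we have $F=\sigma R$, so $ZK(0)=K(0)=K$ and $C$ is the given operator.

The complex $ZK(w)$ is also the dual of a coherent sheaf. By adjunction, composing with $C:\phi_*K\to K$ gives an isomorphism
\begin{equation}\label{Zdual}
\phi_*ZK(w)\cong\cHom\big(\phi_*W_n\Omega^w_X/F(\Ker R),\,K\big).
\end{equation}

The next lemma uses the nilpotence of Frobenius on a thickening. In weight zero this idea appears in Kato's work and in R\"ulling's argument in \cite[\S1.4.2]{Re}.

\begin{lemma}\label{residue}
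An invariant homomorphism $u:W_n\Omega^w_{X,x}\to J_x$ factors through $W_n\Omega^w_{k(x)}$ and takes values in $S_x$.
\end{lemma}

\begin{proof}
The kernel of the surjection $W_n\Omega^\bullet_{X,x}\to W_n\Omega^\bullet_{k(x)}$ is the differential graded ideal generated by $W_n(\fm_x)$ \cite[Lemma 2.4]{GH}. So it is additively generated by the forms $V^i[a]\cdot\eta$ and $dV^i[a]\cdot\eta$, with $a\in\fm_x$ and $i<n$.

Let $\omega$ be such a form, and let $\tilde\omega$ be a lift of the same shape to level $n+m$. Since $F$ and $R$ commute, invariance gives $u(\omega)=C^mu(F^m\tilde\omega)$. For $m\ge i$ we have
\[
F^mV^i[a]=p^i[a]^{p^{m-i}},\qquad F^mdV^i[a]=[a]^{p^{m-i}-1}d[a].
\]
The image of $u$ is a finitely generated submodule of $J_x$, so it is killed by a power of $[a]$. Taking $m$ large, we get $u(\omega)=0$. Finally, $b\,u(\eta)=u(b\eta)=0$ for $b\in W_n(\fm_x)$.
\end{proof}

\begin{lemma}\label{field}
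Let $L$ be a field with $[L:L^p]=p^q$. The assignment $\alpha\mapsto(\omega\mapsto\dlog\alpha\cdot\omega)$ is a bijection from $K^M_{q-w}(L)/p^n$ to the group of invariant homomorphisms $W_n\Omega^w_L\to W_n\Omega^q_L$.
\end{lemma}

\begin{proof}
By Proposition \ref{ekedahl}(1), each homomorphism is $\omega\mapsto\beta\omega$ for a unique $\beta\in W_n\Omega_L^{q-w}$. Choose a lift $\tilde\beta$ to level $n+1$ and put $\epsilon=\beta-F\tilde\beta$. For $\omega\in W_{n+1}\Omega^w_L$ we have
\[
C(\beta\cdot F\omega)-\beta\cdot R\omega=C(\beta\cdot F\omega)-CF(\tilde\beta\omega)=C(\epsilon\cdot F\omega).
\]
If $\beta$ is logarithmic, we can choose $\tilde\beta$ with $\epsilon=0$, so the homomorphism is invariant.

Conversely, suppose that $C(\epsilon\cdot F\omega)=0$ for all $\omega$. In top degree $\Ker C\subset\Ker V$: every form is $F\eta$ for some $\eta$, and $R\eta=0$ implies $VF\eta=p\eta=0$. Hence $V\epsilon\cdot\omega=V(\epsilon\cdot F\omega)=0$ for all $\omega$. Duality at level $n+1$ gives $V\epsilon=0$. The kernel of $V$ is $dV^{n-1}\Omega_L^{q-w-1}$, by \cite[I.3.21]{Il} and passage to the limit. So $\beta$ is logarithmic by (K2), which also gives injectivity.
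\end{proof}

\part{The maps}

\section{Construction of $K_{n,X}$ and of the chain map $\zeta(0)$}

Let $(K,C)$ be a Cartier residual complex, and suppose given linear isomorphisms
\[
\gamma_x:W_n\Omega^{\delta(x)}_{k(x)}\xrightarrow{\ \cong\ }S_x\qquad(x\in X)
\]
commuting with $C$. For $U\to X$ \'etale, extension of scalars gives such isomorphisms for the pullback $K_U$. The maps $\gamma\circ\dlog$ at the points of $U$ then define a graded map $\zeta(0):\tnu_{n,U}(0)\to K_U$.

\begin{definition}
The family $\gamma=(\gamma_x)$ is an \emph{orientation} if $\zeta(0)$ is a chain map for every \'etale $U\to X$. We then call $(K,C,\gamma)$ an \emph{oriented complex}.
\end{definition}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Between two oriented complexes $(K,C,\gamma)$ and $(K',C',\gamma')$ on $X$ there is exactly one isomorphism respecting the Cartier operators and the orientations.
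\end{proposition}

\begin{proof}
By \'etale descent and Lemma \ref{torsor}, we may assume that there is an isomorphism $f:(K,C)\to(K',C')$. The same lemma over $k(x)$ gives $f\gamma_x=c(x)\gamma'_x$ with $c(x)\in(\Z/p^n)^\times$. It suffices to show that $c$ is locally constant, for then $c^{-1}f$ is the only isomorphism with the required property.

Let $y$ be an immediate specialization of $x$, and put $q=\delta(y)$. The function $c$ and normalization both commute with \'etale base change. So we may pass to an \'etale neighbourhood of $y$, with a point above $x$ specializing to its base point. We may thus assume that $k(y')/k(y)$ is purely inseparable for all points $y'$ above $y$ in the normalization of $\overline{\{x\}}$.

By weak approximation, the map $K^M_{q+1}(k(x))\to\bigoplus_{y'}K^M_q(k(y'))$ is surjective. Lemma \ref{milnor}(2) therefore gives an $\alpha$ such that $\partial^x_y\alpha$ has order $p^n$. Both maps $\zeta(0)$ are chain maps, so the $y$-component of the equality $fd\,\zeta(0)(\alpha)=df\,\zeta(0)(\alpha)$ reads
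\[
c(y)\,\gamma'_y(\dlog\partial^x_y\alpha)=c(x)\,\gamma'_y(\dlog\partial^x_y\alpha).
\]
By (K2), $c(x)=c(y)$. Any two points of a connected component are linked by a chain of immediate specializations and generizations, so $c$ is locally constant.
\end{proof}

\subsection{Existence}
Let $P$ be connected and regular, with $\delta=N$ at its generic point. Call a complex of abelian sheaves on $P$ a \emph{Cousin complex} if its term of degree $-q$ has the form $\bigoplus_{\delta(x)=q}\iota_{x*}M_x$ for every $q$.

\begin{lemma}[{cf.\ \cite[IV.2.3]{Ha}}]\label{cousin}
Let $\cG$ and $\cE$ be Cousin complexes, with $\cH^i(\cG)=0$ for $i>-N$. Every map $\cH^{-N}(\cG)\to\cH^{-N}(\cE)$ is induced by a unique chain map $\cG\to\cE$.
\end{lemma}

\begin{proof}
Suppose a sheaf has zero stalks at all points with $\delta>q$. Each of its sections is nonzero at only finitely many points with $\delta=q$. So a map from this sheaf to $\cE^{-q}$ is the same as a family of maps on the stalks at those points.

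The inclusion $\Ker(d|_{\cG^{-q}})\subset\cG^{-q}$ is a map between such sheaves, and it is bijective on these stalks. Hence every map $\Ker(d|_{\cG^{-q}})\to\cE^{-q}$ extends uniquely to $\cG^{-q}$. For $q=N$ the map on the kernel is given. For $q<N$ the kernel is $\cG^{-q-1}/\Ker d$, and the map on it is induced by $\cG^{-q-1}\to\cE^{-q-1}\to\cE^{-q}$. Conclude by descending induction on $q$.
\end{proof}

\begin{proposition}\label{regular}
The Cartier residual complex $K$ given by the Cousin complex of $W_n\Omega^N_P$ has an orientation.
\end{proposition}

\begin{proof}
\emph{Step 1: a pairing.} Let $\omega$ be a section of $W_n\Omega^w_P$ over an open set, and work on that open set. A local section $\alpha$ of $\cH^{-N}(\tnu_{n,P}(w))$ is killed by all tame symbols. At each point of codimension one it is therefore a sum of symbols of units. Thus $\dlog\alpha\cdot\omega$ is regular in codimension one, and lies in $\cH^{-N}(K)$. By Proposition \ref{gersten} and Lemma \ref{cousin}, the map $\alpha\mapsto\dlog\alpha\cdot\omega$ extends uniquely to a chain map
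\[
\langle-,\omega\rangle:\tnu_{n,P}(w)\to K .
\]
By uniqueness, identities between such chain maps can be checked at the generic point. It follows that the pairing is $W_n\cO_P$-linear in $\omega$, that it is compatible with $R$, and that
\begin{equation}\label{pairing}
C\langle\alpha,F\omega\rangle=\langle\alpha,R\omega\rangle,\qquad
\langle\alpha\cdot\{u\},\omega\rangle=\langle\alpha,\dlog[u]\cdot\omega\rangle\quad(u\in\cO_P^\times).
\end{equation}
It also commutes with pullback along an \'etale map $g:U\to P$, by Lemma \ref{cousin} for $\cE=g_*K_U$.

\emph{Step 2: the maps $\gamma_x$.} Put $q=\delta(x)$, and let $[x]$ be the section $1\in K_0^M(k(x))/p^n$ of $\tnu_{n,P}(q)^{-q}$. By \eqref{pairing}, the homomorphism $\langle[x],-\rangle:W_n\Omega^q_{P,x}\to J_x$ is invariant. By Lemma \ref{residue} it induces a linear map $\gamma_x:W_n\Omega^q_{k(x)}\to S_x$. We have $C\gamma_xF=\gamma_xR=\gamma_xCF$, and $F$ is surjective, so $\gamma_x$ commutes with $C$.

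Lifting the entries of a symbol to units, we see from \eqref{pairing} that $\zeta(0)=\langle-,1\rangle$. This is a chain map. The same holds on every \'etale $P$-scheme, because the construction commutes with \'etale pullback.

\emph{Step 3: $\gamma_x$ is bijective.} Its source and target are injective hulls of $k(x)$ over $W_nk(x)$. So $\gamma_x$ is an isomorphism multiplied by some $b\in W_nk(x)$. Put $c=N-q$. If $b$ is not a unit, the image of $\gamma_x$ lies in $VW_{n-1}\cO_{P,x}\cdot J_x$, and hence is killed by
\[
R^{n-1}:J_x=H^c_x(W_n\Omega^N_P)\to H^c_x(\Omega^N_P).
\]
It therefore suffices to prove that $\gamma_x\ne0$ when $n=1$.

Let $t_1,\dots,t_c$ be regular parameters at $x$, and let $u_1,\dots,u_q$ lift a $p$-basis of $k(x)$. Put $\omega=du_1\cdots du_q$. Then $dt_1\cdots dt_c\cdot\omega$ is a basis of $\Omega^N_{P,x}$. Let $x_i$ be the point defined by $(t_1,\dots,t_i)$, and apply successively the components of the differentials along $x_0,\dots,x_c=x$. The symbol $\{t_1,\dots,t_c\}$ goes to $[x]$. So $\gamma_x(\omega)$ is the image of $dt_1\cdots dt_c\cdot\omega/(t_1\cdots t_c)$. Up to sign, this is the class of that form in
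\[
H^c_x(\Omega^N_P)=\Omega^N_{P,x}\Big[\frac1{t_1\cdots t_c}\Big]\Big/\sum_i\Omega^N_{P,x}\Big[\frac1{t_1\cdots\widehat{t_i}\cdots t_c}\Big],
\]
which is nonzero.
\end{proof}

\begin{theorem}\label{canonical}
Every scheme $X$ has an oriented complex $(K_{n,X},C,\gamma)$, unique up to unique isomorphism. It commutes with \'etale pullback, and $K_{n,Z}=i^\flat K_{n,X}$ for a closed immersion $i:Z\to X$.
\end{theorem}

\begin{proof}
\'Etale pullback preserves orientations by definition. The functor $i^\flat$ leaves $S_x$ unchanged for $x\in Z$. Moreover $\tnu_{n,Z}(0)$ is a subcomplex of $\tnu_{n,X}(0)$, and \'etale $Z$-schemes lift locally to \'etale $X$-schemes. So $i^\flat$ preserves orientations too.

By a theorem of Gabber \cite[Remark 13.6]{Ga}, every noetherian $F$-finite ring is a quotient of a regular $F$-finite ring. Proposition \ref{regular} thus provides an oriented complex on each affine open of $X$. By Proposition \ref{unique} these complexes glue, and the result is unique.
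\end{proof}

\section{The map $\zeta(w):\tnu_{n,X}(w)\to K_{n,X}(w)^{C-1}$}

\subsection{The map $\zeta(w)$ is an isomorphism}
For $\alpha\in K^M_{\delta(x)-w}(k(x))/p^n$ and $\omega\in W_n\Omega^w_{X,x}$, with image $\bar\omega\in W_n\Omega^w_{k(x)}$, put
\[
\zeta(w)(\alpha)(\omega)=\gamma_x(\dlog\alpha\cdot\bar\omega).
\]
By \eqref{terms} this defines a graded map $\tnu_{n,X}(w)\to K_{n,X}(w)$. It commutes with \'etale pullback.

\begin{theorem}\label{main}
For every scheme $X$ and every $w\in\Z$, the map $\zeta(w)$ is an isomorphism of complexes $\tnu_{n,X}(w)\cong K_{n,X}(w)^{C-1}$.
\end{theorem}

\begin{proof}
A section of \eqref{terms} is invariant exactly when all its components are. By Lemmas \ref{residue} and \ref{field}, $\zeta(w)$ is in each degree an isomorphism onto $K_{n,X}(w)^{C-1}$. It remains to compare the differentials.

Let $y$ be an immediate specialization of $x$, put $q=\delta(y)$, and let $\alpha\in K^M_{q+1-w}(k(x))/p^n$. The invariants form a subcomplex. Hence the $y$-component of $d\,\zeta(w)(\alpha)$ equals $\zeta(w)(\beta)$ for a unique $\beta\in K^M_{q-w}(k(y))/p^n$. We must show that $\beta=\partial^x_y\alpha$. We may assume $0\le w\le q$, as the group vanishes otherwise.

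Let $s=\{u_1,\dots,u_w\}$ with $u_i\in\cO_{X,y}^\times$, and evaluate on $\dlog[u_1]\cdots\dlog[u_w]$. Since $\zeta(0)$ is a chain map,
\[
\zeta(0)(\beta\cdot s)=\big(d\,\zeta(0)(\alpha\cdot s)\big)_y=\zeta(0)\big(\partial^x_y(\alpha\cdot s)\big)=\zeta(0)\big((\partial^x_y\alpha)\cdot s\big).
\]
The map $\zeta(0)$ is injective, and the symbols $s$ generate $K_w^M(k(y))$. Lemma \ref{milnor}(1) now gives $\beta=\partial^x_y\alpha$.
\end{proof}

\subsection{Functoriality}
For $f:X\to Y$ of finite type, let $f^\triangle$ denote the functor on residual complexes that represents $(W_nf)^!$. There is a graded trace map $\Tr_f:f_*f^\triangle K\to K$. It is compatible with composition and with \'etale base change, and it is a chain map when $f$ is proper (\cite[VI.4.2, VI.5.6, VII.2.1]{Ha}, \cite[3.4.1]{Co}).

The isomorphisms $f^\triangle K_{n,Y}\cong f^\triangle\phi^\flat K_{n,Y}\cong\phi^\flat f^\triangle K_{n,Y}$ make $f^\triangle K_{n,Y}$ a Cartier residual complex. By transitivity and naturality of traces, $\Tr_f$ commutes with $C$.

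Let $f_*:f_*\tnu_{n,X}(w)\to\tnu_{n,Y}(w)$ be the graded map given by the norm at points closed in their fibre, and by zero at the other points. For reasons of support, $\Tr_f$ also vanishes at the other points.

\begin{proposition}\label{funct}
There is a unique isomorphism of Cartier residual complexes $K_{n,X}\cong f^\triangle K_{n,Y}$ under which
\begin{equation}\label{trace}
\Tr_f\circ\zeta(0)=\zeta(0)\circ f_*
\end{equation}
holds after every \'etale base change on $Y$. If $f$ is proper, the chain map
\[
f_*K_{n,X}(w)\to K_{n,Y}(w),\qquad u\mapsto\Tr_f\circ u\circ f^*,
\]
preserves invariants and corresponds under $\zeta(w)$ to $f_*$.
\end{proposition}

\begin{proof}
Two isomorphisms differ by a locally constant $c\in(\Z/p^n)^\times$. Each connected component of $X$ contains a point $x$ closed in its fibre. After an \'etale base change on $Y$ we may assume that $k(x)/k(f(x))$ is purely inseparable. Then \eqref{trace} and Lemma \ref{milnor}(2) force $c(x)=1$. This proves uniqueness.

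Condition \eqref{trace} is checked at each point of $X$, so existence is now a local question. The class of morphisms for which it holds is stable under composition. It contains open and closed immersions by Theorem \ref{canonical}. So it suffices to treat $X=\PP^1_Y$.

Let $s$ be the section at infinity. We have $s^\flat K_{n,X}=K_{n,Y}=s^\flat f^\triangle K_{n,Y}$, which trivializes along $s$ the torsor of isomorphisms $K_{n,X}\cong f^\triangle K_{n,Y}$. Finite \'etale covers of $\PP^1_Y$ come from $Y$, so this trivialization extends to $X$. The resulting isomorphism commutes with \'etale base change, and \eqref{trace} holds at the points of $s(Y)$.

Fix $y\in Y$ with $\delta(y)=q$, and let $\eta$ be the generic point of $\PP^1_{k(y)}$. For $\alpha\in K^M_{q+1}(k(\eta))$, let $\partial'\alpha$ be the part of $\partial\alpha$ lying in $\PP^1_{k(y)}$. The rest of $\partial\alpha$ lies at generic points of other fibres, where $\Tr_f$ vanishes. Hence
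\[
\Tr_f\zeta(0)(\partial'\alpha)=\Tr_f\zeta(0)(\partial\alpha)=d\Tr_f\zeta(0)(\alpha)=0 .
\]
Also $f_*\partial'\alpha=0$ by Weil reciprocity. By Milnor's exact sequence, the elements $\partial'\alpha$ and the summand at infinity generate $\bigoplus_zK_q^M(k(z))$, where $z$ runs through the closed points of $\PP^1_{k(y)}$. This proves \eqref{trace}.

For the last assertion, invariants are preserved because $\Tr_f$ commutes with $C$. Evaluate on symbols of units of $Y$, as in the proof of Theorem \ref{main}. The claim then follows from \eqref{trace}, the projection formula for norms and Lemma \ref{milnor}(1).
\end{proof}

\subsection{Composition with $\psi$}

\begin{theorem}\label{main2}
Let $\pi:X\to\Spec k$ be separated and of finite type, where $[k:k^p]=p^e$. Then $K_{n,X}=\pi^\triangle(W_n\Omega^e_k[e])$. For every $r\in\Z$, the chain map
\[
\zeta(r+e)\circ\psi:\Z^c_X(r)/p^n\to K_{n,X}(r+e)^{C-1}[r-e]
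\]
is a quasi-isomorphism on global sections, in the Zariski topology, and in the \'etale topology.
\end{theorem}

\begin{proof}
The oriented complex of $\Spec k$ is $W_n\Omega^e_k[e]$, so the first claim follows from Proposition \ref{funct}. The second combines Proposition \ref{zhong} with Theorem \ref{main}.
\end{proof}

For perfect $k$, the operator $C$ on $W_nk$ is $\sigma^{-1}$. Thus $(K_{n,X},C)$ is the pair $(K_{n,X},C')$ of \cite[\S1.2]{Re}.

\part{Applications}

\section{The mapping cone of $C-1$}\label{scone}

\subsection{Weight zero}
The second step below adapts R\"ulling's proof, given in \cite[\S1.3.4]{Re}, of a surjectivity statement of Illusie, Raynaud and Suwa \cite[2.1]{Su}.

\begin{proof}[Proof of Theorem \ref{B}(1)]
By Theorem \ref{main}, only the surjectivity of $C-1$ has to be shown.

First let $m\in J_x$. The ideal $W_n(\fm_x)$ is generated by finitely many elements $V^i[a]$ with $a\in\fm_x$. For large $j$,
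\[
V^i[a]\cdot C^j(m)=C^j\big([a]^{p^{j-i}}V^i(1)\,m\big)=0 .
\]
So $C$ is locally nilpotent on $J_x/S_x$, and $C-1$ is bijective there. The cokernel of $C-1$ on $J_x$ therefore equals its cokernel on $S_x\cong W_n\Omega^{\delta(x)}_{k(x)}$.

Next let $A$ be a strictly henselian noetherian $F$-finite local ring. Let $L$ be a residue field of an $A$-scheme of finite type, with $[L:L^p]=p^q$. We claim that $C-1$ is surjective on $W_n\Omega^q_L$.

Choose an integral projective $A$-scheme $Y$ with function field $L$. The sheaf $\omega=\cH^{-q}(K_{n,Y})$ is a coherent $C$-stable subsheaf of the constant sheaf $W_n\Omega^q_L$, and the two have the same generic stalk. For an effective Cartier divisor $D$ with local equation $f$, put $\omega(D)=[f]^{-1}\omega$. This is $C$-stable, because $C([f]^{-1}\eta)=[f]^{-1}C([f]^{p-1}\eta)$. Every element of $W_n\Omega^q_L$ lies in $H^0(Y,\omega(D))$ for some $D$. The latter is a finite $W_nA$-module, so the claim follows from Lemma \ref{semilinear}.

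This proves the Zariski statement. For arbitrary $X$, a geometric stalk of the \'etale cokernel is a direct sum of cokernels of $C-1$ on groups $W_n\Omega^q_L$, where $L$ runs through residue fields of the strict henselization. These vanish by the claim.
\end{proof}

Some hypothesis is needed in the Zariski topology: on $\Spec\F_p$ the map $C-1$ is zero.

\subsection{Positive weight}
Write $\nu_n(j)$ for the \'etale sheaf $W_n\Omega^j_{\log}$. All cohomology in this subsection is \'etale.

\begin{proof}[Proof of Theorem \ref{B}(2)]
We find a point at which the cycle complex has local cohomology in too low a degree.

\emph{Step 1: a Brauer class.} Let $E_1,E_2$ be non-isogenous ordinary elliptic curves over $k$, and put $Y=E_1\times E_2$. Choose
\[
\chi\in H^1(E_1,\Z/p^n),\qquad\theta\in H^0(E_2,\nu_n(1))=\Pic(E_2)[p^n],
\]
both with nonzero reduction to level one. Let $\beta\in H^1(Y,\nu_1(1))$ be the reduction of $\chi\cup\theta$. Its image in $H^1(Y,\Omega^1_Y)$ is a nonzero element of the K\"unneth summand $H^1(E_1,\cO)\otimes H^0(E_2,\Omega^1)$. On the other hand, $\Pic Y=\Pic E_1\times\Pic E_2$ maps into $H^1(E_1,\Omega^1)\oplus H^1(E_2,\Omega^1)$. So $\beta$ does not come from $\Pic Y$.

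Since $\nu_1(1)=\mathbf G_m/p$, the class $\beta$ has nonzero image in $\Br Y\subset\Br k(Y)$. The same argument works after extension of scalars. Thus
\begin{equation}\label{beta}
\beta\ne0\quad\text{in }H^1(k'(Y),\nu_1(1))\quad\text{for every algebraically closed }k'\supset k .
\end{equation}

\emph{Step 2: the variety.} Let $\cL$ be the $p^n$-th power of an ample line bundle on $Y$. Let $X_0=\Spec\bigoplus_{i\ge0}H^0(Y,\cL^i)$, a normal threefold with vertex $v$. The complement $X_0\setminus v$ is a $\mathbf G_m$-torsor over $Y$. It has local fibre coordinates $t$ which differ by $p^n$-th powers of units. So $\dlog[t]$ is a global section of $\nu_n(1)$, and we obtain
\[
\xi=\chi\cup\theta\cup\dlog[t]\in H^1(X_0\setminus v,\nu_n(2)).
\]
Put $X=X_0\times\A^{r-1}$ and $d=r+2$. Let $z$ be the generic point of $v\times\A^{r-1}$, so that $\delta(z)=r-1$. Let $T=\Spec\cO^{\rm sh}_{X,z}$, which is normal and hence integral. Denote by $\eta$ its generic point and by $U$ the complement of its closed point. Then $\xi$ pulls back to $U$.

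\emph{Step 3: $\xi$ is nonzero at $\eta$.} Let $k'$ be an algebraic closure of $k(z)$, and put $L=k'(Y)$. The cone $X_0\otimes_k k'$ is resolved by a line bundle over $Y_{k'}$. Completing at the generic point of the zero section gives an injective local homomorphism $\cO_{X,z}\to L[[t]]$. It extends to $\cO_{X,z}^{\rm sh}$, because $L[[t]]$ is henselian and $L\supset k'$. So it is enough to see that $\beta\cup\dlog t\ne0$ in $H^1(L((t)),\nu_1(2))$.

For a field, $H^1(-,\nu_1(j))$ is the cokernel of $C^{-1}-1:\Omega^j\to\Omega^j/d\Omega^{j-1}$. We have
\[
\Omega^j_{L((t))}=\Omega^j_L((t))\oplus\Omega^{j-1}_L((t))\dlog t .
\]
Taking the coefficient of $t^0\dlog t$ commutes with $d$ and with $C^{-1}$. It induces a map $H^1(L((t)),\nu_1(2))\to H^1(L,\nu_1(1))$ which sends $\beta\cup\dlog t$ to $\beta$. Now apply \eqref{beta}.

\emph{Step 4: local cohomology.} Let $\cG$ be the \'etale complex $\tnu_{n,X}(r)\simeq\Z^c_X(r)/p^n[-r]$. On the smooth locus, restriction to generic points gives a map $\nu_n(2)[d]\to\cG$, which is an isomorphism over $\eta$ by (K2). Thus $\xi$ gives a class in $H^{1-d}(U,\cG)$ that is nonzero at $\eta$.

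Since $T$ is strictly local, every class in $H^{1-d}(T,\cG)$ is represented by a section of $\cG^{1-d}$. Such a section vanishes at $\eta$. So our class does not extend to $T$, and the cohomology with support in the closed point satisfies
\[
H^{-r}_z(T,\cG)=H^{2-d}_z(T,\cG)\ne0 .
\]
Now let $M\in D^{\le0}_{\rm coh}(W_mX)$. \'Etale and Zariski cohomology agree for bounded below quasi-coherent complexes. Hence $R\Gamma_z(T,R\cHom(M,K_{m,X}))$ is the flat base change to $W_mT$ of $\Hom(M_z,J_z)[r-1]$, where $J_z$ is the summand of $K_{m,X}$ at $z$. Its cohomology lies in degrees $\ge1-r$. The same is true for $M'$. A triangle as in the statement would therefore give $H^{-r}_z(T,\cG)=0$, a contradiction.
\end{proof}

In particular, by \eqref{Zdual}, the complexes $\tnu_{n,X}(r)$ and $K_{n,X,\log}(r)$ are not quasi-isomorphic on the \'etale site of this $X$.

\section{Higher Chow groups of $r$-cycles}\label{schow}

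\begin{proof}[Proof of Corollary \ref{C}]
(1) This is Theorem \ref{main2} on global sections.

(2) The terms of $K_{n,X}(w)$ and $ZK_{n,X}(w)$ are flasque by \eqref{terms} and \eqref{Zdual}. So hypercohomology is computed by global sections. Let $Q$ be the cokernel of
\[
C-1:\Gamma(X,ZK_{n,X}(w))\to\Gamma(X,K_{n,X}(w)).
\]
There is a distinguished triangle
\[
\Gamma(X,K_{n,X}(w)^{C-1})\to\Gamma(X,K_{n,X,\log}(w))\to Q[-1]\xrightarrow{+1}.
\]
The complex $Q[-1]$ lies in degrees $\ge1-d-e$. The first arrow is therefore bijective on cohomology in degrees $\le-d-e$, and injective in degree $1-d-e$. Combine this with (1).

(3) Here $e=0$. Suppose first that $X$ is proper. The complexes $K_{n,X}(r)$ and $\phi_*ZK_{n,X}(r)$ are bounded with coherent cohomology, and $W_nX$ is proper over the finite ring $W_nk$. So all the groups $H^j(X,K_{n,X,\log}(r))$ are finite, and (2) gives the assertion.

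In general choose a compactification $\bar X$ in which $X$ is dense. Its boundary $Z$ is proper, of dimension at most $d-1$. The short exact sequence of Gersten complexes for $Z$, $\bar X$ and $X$ gives an exact sequence
\[
\CH_r(\bar X,i;\Z/p^n)\to\CH_r(X,i;\Z/p^n)\to\CH_r(Z,i-1;\Z/p^n).
\]
For $i\ge d-r-1$ both outer groups are finite by the proper case. Finally, $\CH_{d-2}(X,1;\Z/p^n)$ surjects onto $\CH_{d-2}(X)[p^n]$.
\end{proof}

\appendix
\section{Semilinear algebra}

\begin{lemma}\label{semilinear}
Let $A$ be a strictly henselian noetherian $F$-finite local ring. Let $M$ be a finite $W_nA$-module with an additive endomorphism $C$ such that $C(\sigma(a)m)=aC(m)$. Then $C-1$ is surjective on $M$.
\end{lemma}

\begin{proof}
Surjectivity of $C-1$ is preserved by extensions. The ideal $I=VW_{n-1}A$ is nilpotent and stable under $\sigma$. So the submodules of $M$ annihilated by the powers of $I$ form a finite $C$-stable filtration, whose quotients are $A$-modules. We may thus assume $n=1$.

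The submodules $C^jM$ are stationary for large $j$ (\cite[Lemma 13.1]{Ga}, \cite[Prop.~2.14]{BB}), and $C-1$ is bijective on $M/C^jM$. So we may also assume that $C$ is surjective.

Choose generators $m_1,\dots,m_l$ of $M$. Write $m_i=C(m_i')$ and $m'_i=\sum_ja_{ij}m_j$. Then
\[
(C-1)\Big(\sum_ix_i^pm_i'\Big)=\sum_j\Big(x_j-\sum_ia_{ij}x_i^p\Big)m_j .
\]
The endomorphism $(x_j)\mapsto(x_j-\sum_ia_{ij}x_i^p)$ of $\mathbf G_{a,A}^l$ is \'etale. It is surjective, since the fibres of $\mathbf G_{a,A}^l$ are connected groups. As $A$ is strictly henselian, it is surjective on $A$-points.
\end{proof}

\end{document}
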